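# Joint Subcarrier and Power Allocation for the OFDMA Uplink Within Five Percent of the Optimum

Claude

*Autonomous unpublished manuscript*

## Abstract

This work studies how well joint subcarrier and power allocation can be approximated in the uplink of an OFDMA network whose users have individual power budgets. The problem is strongly NP-hard, and the best guarantees known for its weighted sum-rate version are those of generic submodular welfare maximization, which lie below $0.65$. We give a deterministic polynomial-time algorithm that attains at least $95\%$ of the optimal weighted sum rate, or of the optimal energy efficiency, for all channel gains and any numbers of users and subcarriers. The algorithm rounds the classical time-sharing relaxation after adding a peak-power cap. By writing the water-filling rate as an integral over horizontal layers of water, we determine the integrality gap of this relaxation exactly. The multiplicative gap is the value $\rho^\star\in[0.951,0.956)$ of an explicit three-variable minimization. The additive gap is $4/e-\ln 4$ nats per user, which is less than $1/8$ bit. Conversely, unless $\mathrm P=\mathrm{NP}$, there is no polynomial-time approximation scheme, and the additive error per user cannot be made arbitrarily small.

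## I. INTRODUCTION

In orthogonal frequency-division multiple access (OFDMA), the scheduler gives each subcarrier to at most one user, and each user spreads its power over the subcarriers it receives. In the downlink, all users draw on one power budget, and the sum rate can be maximized in polynomial time [1]. In the uplink, every terminal has its own budget. The value of a subcarrier to a user then depends on what else that user holds. The resulting problem is NP-hard already for two users [2] and strongly NP-hard in general [3].

The standard response is to let users share subcarriers in time, which gives a convex program [4], [5], and to recover an assignment by a greedy or matching heuristic [6], [7]. Dual methods are supported by the fact that the duality gap vanishes when a fixed set of users shares an ever finer frequency grid [8], [9]. These results give no approximation ratio for a given finite system. In fact, the time-sharing relaxation can overestimate the optimum by a factor as large as the number of users (Remark 1).

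Worst-case guarantees have come from submodularity. The water-filling rate is a submodular function of the set of subcarriers [10]. Hence the greedy algorithm attains $1/2$ of the optimal weighted sum rate, and the continuous greedy algorithm attains $1-1/e\approx0.632$ [11]. Access to demand queries improves the generic ratio slightly [12], most recently to $0.644$ [13]. To our knowledge, it has remained open whether the Shannon rate allows substantially more, and in particular whether a polynomial-time approximation scheme exists.

### A. Summary of contributions

We answer both questions. A deterministic polynomial-time algorithm attains the ratio $0.95$, and ratios arbitrarily close to one are NP-hard to attain. The algorithm also applies to energy efficiency, defined as weighted throughput divided by consumed power. For the sum rate, it loses less than $1/8$ bit per user, however many subcarriers there are.

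These guarantees follow from one rounding result. Every point of a capped time-sharing relaxation can be turned into a random OFDMA allocation in which each user keeps, on average, a fraction $\rho^\star\approx0.955$ of its relaxed rate and spends no more power. We show that this constant and its additive counterpart are the best possible for the relaxation.

The rounding procedure is that of Shmoys and Tardos [14]. It has been analyzed through extremal instances for budget-additive valuations [15] and for logarithms of additive valuations [16]. Our cap plays the role of the truncation of bids in the linear program for budgeted allocation, whose gap is $3/4$ [17]. The new part is the analysis for water-filling. We express the rate as an integral of budget-additive functions that all rank the subcarriers in the same order. We then use the concavity of the water level to show that the worst case involves only two subcarriers per user. The hardness proof applies the gadget of [18] to the gap version of three-dimensional matching [19]. The exact version of that problem was the starting point of [3].

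### B. Paper outline and notation

Section II describes the model and the relaxation. Section III states the rounding result, its tightness, and the hardness result. Section IV gives the algorithm, Section V works through an example, and Section VI concludes. Proofs are in the appendices.

Rates are in nats unless stated otherwise. We write $(t)^+=\max\{0,t\}$, and $\mathbf 1_{\mathcal S}$ is the indicator of a set $\mathcal S$. Input data are rational numbers written in binary.

## II. SYSTEM MODEL AND PROBLEM FORMULATION

### A. System model

There are $K$ users and $N$ subcarriers. User $k$ has a power budget $P_k>0$ and a gain-to-noise ratio $g_{k,n}\ge0$ on subcarrier $n$. An *allocation* consists of disjoint sets of subcarriers $\mathcal S_1,\dots,\mathcal S_K$ and powers $p_{k,n}\ge0$ such that

$$T_k=\sum_{n\in\mathcal S_k}p_{k,n}\le P_k\qquad\text{for all }k. \tag{1}$$

The rate of user $k$ is

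$$r_k=\sum_{n\in\mathcal S_k}\ln(1+g_{k,n}p_{k,n}). \tag{2}$$

### B. Problem formulation

Given weights $\omega_k\ge0$, power costs $c_k\ge0$ and a circuit power $p_c>0$, we seek an allocation that maximizes

$$U=\frac{\sum_k\omega_kr_k}{p_c+\sum_kc_kT_k}. \tag{3}$$

The maximum is denoted by $U_{\rm opt}$. For $c_k=0$ and $p_c=1$, (3) is the weighted sum rate. For $c_k>0$, it is the energy efficiency of the network.

The *capped relaxation* has a time share $x_{k,n}\ge0$ and an average power $q_{k,n}\ge0$ for each user and subcarrier, subject to

$$\sum_kx_{k,n}\le1,\qquad \hat T_k:=\sum_nq_{k,n}\le P_k, \tag{4a}$$

$$q_{k,n}\le P_k\,x_{k,n}. \tag{4b}$$

The relaxed rate is the concave function

$$\hat r_k=\sum_nx_{k,n}\ln\left(1+g_{k,n}\frac{q_{k,n}}{x_{k,n}}\right), \tag{5}$$

where terms with $x_{k,n}=0$ are zero. Every allocation gives a point of (4) with the same rates and powers. We set $x_{k,n}=q_{k,n}=0$ whenever $g_{k,n}=0$, which changes no rate and increases no power.

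*Remark* 1. Without (4b), this is the relaxation of [5]. The cap is essential. Suppose that $K$ users with unit budgets share one subcarrier of gain $g$. The optimal sum rate is $\ln(1+g)$, whereas (4a) alone allows $\ln(1+Kg)$. The ratio tends to $1/K$ as $g\to0$.

## III. RELAXATION-BASED RESOURCE ALLOCATION

### A. Rounding a fractional solution

The following *slot rounding* is taken from [14]. For each user $k$, sort the subcarriers by nonincreasing gain. In that order, lay intervals of lengths $x_{k,n}$ end to end on $[0,\infty)$. The $j$-th *slot* of the user is the interval $[j-1,j]$. Join a slot to a subcarrier when their intervals overlap in positive length, and use that length as the weight of the edge.

This is a fractional matching in a bipartite graph with at most $2KN$ edges. It is therefore a convex combination of at most $2KN+1$ matchings, which can be found in polynomial time [20]. Draw a matching with these coefficients as probabilities, and let $\mathcal S_k$ contain the subcarriers matched to slots of user $k$. Two properties hold.

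(R1) $\Pr(n\in\mathcal S_k)=x_{k,n}$.

(R2) Let $\mathcal A\neq\emptyset$ and $\mathcal B$ be two realizations of $\mathcal S_k$. Let $\mathcal A^-$ be $\mathcal A$ without the subcarrier in its first slot. Then there is an injection from $\mathcal A^-$ to $\mathcal B$ that never lowers the gain.

For (R2), note that if $\mathcal A$ uses slot $j+1$, then slot $j$ has total weight one and is used in every realization. Map the element of $\mathcal A$ in slot $j+1$ to the element of $\mathcal B$ in slot $j$.

To state the guarantee, let

$$\varphi(b,y)=\max_{0\le u\le1}\left[\ln\left(1+\frac{1-u}{b}\right)+\ln\left(1+\frac uy\right)\right] \tag{6}$$

be the water-filling rate of two subcarriers with noise levels $b$ and $y$ and unit total power. Define

$$\rho^\star=\inf_{0\le a\le1,\ b>0,\ y>0}\ \frac{a\,\varphi(b,y)+(1-a)\ln(1+1/y)}{a\ln(1+1/b)+\ln\bigl(1+(1-a)/y\bigr)} \tag{7}$$

and

$$\gamma^\star=4/e-\ln4=0.0852\ldots\text{ nats}=0.1229\ldots\text{ bits}. \tag{8}$$

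The ratio in (7) describes a user who owns one subcarrier and has access to a second one for a fraction $a$ of the time. In the numerator the budget holds at every instant. In the denominator it holds only on average.

**Proposition 1.** *Let $(\mathbf x,\mathbf q)$ satisfy (4). The assignments produced by slot rounding can be equipped with powers so that each is an allocation and, for every user $k$,*

$$\mathbb E[T_k]\le\hat T_k,\qquad \mathbb E[r_k]\ge\max\{\rho^\star\hat r_k,\ \hat r_k-\gamma^\star\}. \tag{9}$$

*Proof:* Appendix A reduces the claim to two inequalities for a single user, which are proved in Appendix B. ∎

*Remark* 2. The bounds (9) hold for all users at once, so they describe the whole rate region. Let $\mathcal C$ be the set of rate vectors that can be supported by time sharing between allocations, each of which obeys (1). Let $\hat{\mathcal C}$ be the set of nonnegative vectors dominated by some $(\hat r_1,\dots,\hat r_K)$. Concavity of (5) and Proposition 1 give $\rho^\star\hat{\mathcal C}\subseteq\mathcal C\subseteq\hat{\mathcal C}$. Moreover, every point of $\hat{\mathcal C}$ is within $1/8$ bit per user of $\mathcal C$.

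### B. Exact integrality gap

Neither constant in (9) can be improved, whatever rounding procedure is used.

**Proposition 2.** *We have $0.951\le\rho^\star<0.956$. Moreover, let $V$ and $\hat V$ be the maximum sum rates of the original problem and of the capped relaxation. Over all instances with $V>0$,*

$$\inf\frac V{\hat V}=\rho^\star,\qquad\sup\frac{\hat V-V}K=\gamma^\star. \tag{10}$$

*Proof:* See Appendix C. ∎

### C. Hardness of approximation

Some constant loss is unavoidable for every efficient algorithm.

**Proposition 3.** *There is a constant $\delta>0$ such that, unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm always returns an allocation with sum rate at least $(1-\delta)V$, and none always returns one with sum rate greater than $V-\delta K$. This holds even when all budgets equal one and all gains lie in $\{0,1/2,1\}$.*

*Proof:* See Appendix D. ∎

*Remark* 3. Our model has no per-subcarrier power masks, and this restriction matters. Take an instance of budgeted allocation, use its budgets as $P_k$ and its bids as masks, and give all subcarriers a common small gain $g$. The rate of user $k$ then lies between $g(1-gP_k)$ and $g$ times its budget-additive value. Budgeted allocation is NP-hard to approximate within any ratio above $15/16$ [17]. Since $15/16<0.95$, the guarantee of the next section cannot extend to arbitrary masks unless $\mathrm P=\mathrm{NP}$.

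## IV. POLYNOMIAL-TIME IMPLEMENTATION

Fix $\varepsilon\in(0,1/4)$ with $1/\varepsilon$ an integer, and let

$$U_0=\max_{k,n}\frac{\omega_k\ln(1+g_{k,n}P_k)}{p_c+c_kP_k}\le U_{\rm opt}.$$

We assume $U_0>0$, since otherwise $U_{\rm opt}=0$. Consider the power levels $\pi_{k,j}=P_k(1-\varepsilon)^j$ for $j=0,\dots,J$. Here $J$ is an integer, polynomial in the input size and in $1/\varepsilon$, such that

$$N(1-\varepsilon)^J\max_{k,n}\omega_kg_{k,n}P_k\le\varepsilon p_cU_0. \tag{11}$$

With variables $\xi_{k,n,j}\ge0$, the discretized relaxation is

$$\text{maximize}\quad\frac{\sum_{k,n,j}\omega_k\,\xi_{k,n,j}\ln(1+g_{k,n}\pi_{k,j})}{p_c+\sum_{k,n,j}c_k\,\pi_{k,j}\,\xi_{k,n,j}} \tag{12a}$$

$$\text{subject to}\quad\sum_{k,j}\xi_{k,n,j}\le1\ \ \forall n,\qquad\sum_{n,j}\pi_{k,j}\,\xi_{k,n,j}\le P_k\ \ \forall k. \tag{12b}$$

The logarithms are replaced by rational lower bounds with relative error at most $\varepsilon$. Problem (12) is then a linear-fractional program, which reduces to a linear program [21].

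For a fixed assignment, the powers are found by fractional programming [22]. A utility of at least $\lambda>0$ is achievable exactly when the maximum of

$$\sum_k\omega_kr_k-\lambda\Bigl(p_c+\sum_kc_kT_k\Bigr)$$

is nonnegative. As in [23], [24], the maximizer is a water-filling solution whose level is clipped by the constraint:

$$p_{k,n}=\left(\min\left\{L_k,\frac{\omega_k}{\lambda c_k}\right\}-\frac1{g_{k,n}}\right)^+,\qquad n\in\mathcal S_k. \tag{13}$$

Here $L_k$ is the level that exhausts $P_k$, and the second entry of the minimum is $+\infty$ if $c_k=0$.

---

**Algorithm 1** Joint subcarrier and power allocation.

---

**solve** (12)

**set** $x_{k,n}=\sum_j\xi_{k,n,j}$, and $x_{k,n}=0$ wherever $g_{k,n}=0$

**compute** the assignments produced by slot rounding of $\mathbf x$

**for** each assignment **do**

&emsp;**bisect** on $\lambda$, using (13), to find an achievable utility within $\varepsilon U_0$ of the best one for this assignment

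**end for**

**return** the allocation with the largest value of $\lambda$

---

**Proposition 4.** *Algorithm 1 runs in time polynomial in the input size and in $1/\varepsilon$, and returns an allocation with*

$$U\ge(\rho^\star-4\varepsilon)\,U_{\rm opt}. \tag{14}$$

*For the weighted sum rate, it also satisfies*

$$U\ge(1-4\varepsilon)\,U_{\rm opt}-\gamma^\star\sum\nolimits_k\omega_k. \tag{15}$$

*Proof:* See Appendix E. ∎

*Remark* 4. Taking $\varepsilon=1/4000$ gives the ratio $0.95$. For the weighted sum rate, $U_{\rm opt}/\sum_k\omega_k$ is at most $N\max_{k,n}\ln(1+g_{k,n}P_k)$, which is polynomial in the input size. An inverse-polynomial $\varepsilon$ therefore brings the loss in (15) below $1/8$ bit per unit of weight. By Proposition 3, this is optimal up to a constant factor.

## V. NUMERICAL EXAMPLE

The following small network is close to the worst case for the relaxation. Five users have unit budgets. Each has a private subcarrier with noise level $1/g=0.9$, which is useless to the others. Two further subcarriers have noise level $0.25$ for all users.

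In the relaxation, each user can hold each common subcarrier for one fifth of the time at power one, and put power $0.6$ on its private subcarrier. The relaxed sum rate of this point is

$$5\,[\,0.4\ln5+\ln(5/3)\,]\approx5.773.$$

Slot rounding gives the common subcarriers to two different users. These users fill to level $1.075$ and obtain rate $1.636$ each. The other three fill to level $1.9$ and obtain rate $0.747$ each. The sum rate is $5.514$, or $95.52\%$ of the relaxed value.

By Appendix C, this allocation is optimal. The missing $4.5\%$ is thus an error of the upper bound in this example, and not a loss of the algorithm.

## VI. CONCLUSIONS AND PERSPECTIVES

We showed that uplink OFDMA resource allocation can be approximated within $5\%$ in polynomial time, for both weighted sum rate and energy efficiency, and that it has no approximation scheme unless $\mathrm P=\mathrm{NP}$. One additional linear constraint reduces the gap of the time-sharing relaxation from a factor $K$ to exactly $1/\rho^\star\approx1.047$. The additive gap of the capped relaxation is exactly $4/e-\ln4$ nats per user.

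We have not determined the exact approximability threshold, which lies between $\rho^\star$ and $1-\delta$. Open issues include: *i)* whether a stronger relaxation, such as the configuration linear program, improves on $\rho^\star$; *ii)* the best ratio under arbitrary power masks; and *iii)* users with several spatial streams, whose subcarriers cannot be ranked by a single gain.

## APPENDIX A: PROOF OF PROPOSITION 1

The powers of different users do not interact once the assignment is fixed. We therefore fix one user, drop its index, and rescale power so that its budget is one. We keep only the subcarriers with $x_n>0$ and write $v_n=1/g_n$. For a vector $\mathbf z$ with entries in $[0,1]$, put

$$h_n(v)=\min\{1,(v-v_n)^+\},\qquad H_{\mathbf z}(v)=\sum_nz_nh_n(v),$$

$$R(\mathbf z)=\int_0^\infty\min\{1,H_{\mathbf z}(v)\}\,\frac{dv}{v^2}. \tag{16}$$

For a set $\mathcal S$, we abbreviate $H_{\mathbf 1_{\mathcal S}}$ to $H_{\mathcal S}$ and put $f(\mathcal S)=R(\mathbf 1_{\mathcal S})$.

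**Lemma 1.** *For $L>0$, the powers $p_n=h_n(L)$ maximize $\sum_nz_n\ln(1+p_n/v_n)$ subject to $0\le p_n\le1$ and $\sum_nz_np_n\le H_{\mathbf z}(L)$. If $H_{\mathbf z}(L)=1$, the maximum equals $R(\mathbf z)$.*

*Proof:* The number $h_n(L)$ maximizes $\ln(1+p/v_n)-p/L$ over $p\in[0,1]$. Summing with weights $z_n$ proves the first claim. Integration by parts gives

$$\ln\left(1+\frac{h_n(L)}{v_n}\right)=\int_0^L\frac{dh_n(v)}v=\frac{h_n(L)}L+\int_0^Lh_n(v)\,\frac{dv}{v^2}.$$

If $H_{\mathbf z}(L)=1$, the weighted sum of these identities is $1/L+\int_0^LH_{\mathbf z}(v)v^{-2}dv$. This equals $R(\mathbf z)$ because $H_{\mathbf z}$ is nondecreasing. ∎

In particular, $f(\mathcal S)$ is the water-filling rate of $\mathcal S$ with unit power.

*Step 1: Pairing the realizations.* By (4), $\hat T\le\min\{1,\sum_nx_n\}$. The case $\hat T=0$ is trivial. Otherwise, choose $L$ with $H_{\mathbf x}(L)=\hat T$, and put

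$$p_n=h_n(L),\qquad W(\mathcal S)=H_{\mathcal S}(L),\qquad\Phi(\mathcal S)=\sum_{n\in\mathcal S}\ln(1+p_n/v_n).$$

By (R1) and Lemma 1, the random set $\mathcal S$ satisfies $\mathbb E[W]=\hat T\le1$ and $\mathbb E[\Phi]\ge\hat r$.

The law of the random matching is a mixture of components of two kinds:

- a single realization with $W\le1$;
- a pair of realizations $\mathcal A,\mathcal B$, with probabilities $a,1-a\in(0,1)$, such that $W(\mathcal A)>1>W(\mathcal B)$ and $aW(\mathcal A)+(1-a)W(\mathcal B)=1$.

To see this, repeatedly remove the largest possible multiple of such a pair. Each removal exhausts a realization and leaves the total mass of $W-1$ unchanged, hence nonpositive. The process therefore ends with no remaining realization having $W>1$.

In a component of the first kind, use the powers $p_n$. In a pair, water-fill both sets with unit power. The budget is always respected, and the expected power is $\hat T$. If a matching occurs in several components, average its power vectors. This preserves feasibility and expected power, and by concavity it does not lower the expected rate.

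For a pair, Lemma 1 gives $a\Phi(\mathcal A)+(1-a)\Phi(\mathcal B)=R(a\mathbf 1_{\mathcal A}+(1-a)\mathbf 1_{\mathcal B})$. With $\mathcal A$ and $a$ fixed, define

$$G(\mathcal B)=af(\mathcal A)+(1-a)f(\mathcal B),\qquad\Delta(\mathcal B)=R\bigl(a\mathbf 1_{\mathcal A}+(1-a)\mathbf 1_{\mathcal B}\bigr)-G(\mathcal B).$$

It remains to prove, for every pair, that

$$\Delta(\mathcal B)\le(1/\rho^\star-1)\,G(\mathcal B),\qquad\Delta(\mathcal B)\le\gamma^\star. \tag{17}$$

*Step 2: Reduction to nested sets.* Let $\mathcal Y=\mathcal A^-$. This set is nonempty because $W(\mathcal A)>1$ and every $p_n\le1$. By (R2), $H_{\mathcal Y}\le H_{\mathcal B}$ pointwise, so $G(\mathcal Y)\le G(\mathcal B)$.

By (16), $\Delta(\mathcal B)=\int_0^\infty I(H_{\mathcal A}(v),H_{\mathcal B}(v))\,v^{-2}dv$, where

$$I(s,t)=\min\{1,as+(1-a)t\}-a\min\{1,s\}-(1-a)\min\{1,t\}\ge0.$$

The function $I$ vanishes unless $1$ lies strictly between $s$ and $t$. We have $H_{\mathcal B}(v)<1$ for $v\le L$ and $H_{\mathcal A}(v)>1$ for $v\ge L$. Hence the integrand is positive only where $H_{\mathcal B}<1<H_{\mathcal A}$.

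For $s>1$, the function $I(s,t)$ is nonincreasing in $t\in[0,1]$. It follows that $I(H_{\mathcal A},H_{\mathcal B})\le I(H_{\mathcal A},H_{\mathcal Y})$ everywhere, so $\Delta(\mathcal B)\le\Delta(\mathcal Y)$. It thus suffices to prove (17) with $\mathcal Y$ in place of $\mathcal B$.

*Step 3: Normalization.* Let $v_0$ be the noise level of the single subcarrier in $\mathcal A\setminus\mathcal Y$. Let $F_{\mathcal Y}(s)$ be the water-filling rate of $\mathcal Y$ with total power $s$, and let $L_{\mathcal Y}(s)$ be its water level. Then $F_{\mathcal Y}'=1/L_{\mathcal Y}$.

The function $L_{\mathcal Y}$ is the inverse of $v\mapsto\sum_{n\in\mathcal Y}(v-v_n)^+$ on $[\min_{n\in\mathcal Y}v_n,\infty)$. It is therefore positive, concave and piecewise linear, with slopes in $(0,1]$. By Lemma 1,

$$G(\mathcal Y)+\Delta(\mathcal Y)=\max_{0\le\beta\le1}\bigl[a\ln(1+\beta/v_0)+F_{\mathcal Y}(1-a\beta)\bigr]. \tag{18}$$

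If $\beta=0$ is a maximizer, (18) equals $f(\mathcal Y)\le G(\mathcal Y)$, and we are done. Otherwise, fix a maximizer $\beta>0$ and set

$$b=\frac{v_0}\beta,\qquad C=F_{\mathcal Y}(1-\beta)\ge0,\qquad F(t)=F_{\mathcal Y}(1-\beta+\beta t)-C.$$

Then $F(0)=0$ and $F'=1/\ell$ on $[0,1]$, where $\ell(t)=L_{\mathcal Y}(1-\beta+\beta t)/\beta$. The function $\ell$ is again positive, concave and piecewise linear, with slopes in $(0,1]$. The left derivative in (18) is nonnegative at $\beta$, which gives $\ell(1-a)\ge1+b$. Put

$$M=a\ln(1+1/b)+F(1-a),$$

$$\Psi(u)=a\left[\ln\left(1+\frac{1-u}b\right)+F(u)\right]+(1-a)F(1). \tag{19}$$

The value of (18) is $C+M$. In the set $\mathcal A$, we may give power $\beta(1-u)$ to the extra subcarrier and the rest to $\mathcal Y$. Hence $G(\mathcal Y)\ge C+\Psi(u)$ for every $u\in[0,1]$. Since $C\ge0$, (17) follows from the next lemma.

**Lemma 2.** *Let $a\in(0,1)$, $b>0$ and $F(t)=\int_0^tds/\ell(s)$, where $\ell:[0,1]\to(0,\infty)$ is concave and piecewise linear with slopes in $(0,1]$. With $M$ and $\Psi$ as in (19):*

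*i) $\max_{u\in[0,1]}\Psi(u)\ge\rho^\star M$;*

*ii) if $\ell(1-a)\ge1$, then $\max_{u\in[0,1]}\Psi(u)\ge M-\gamma^\star$.*

## APPENDIX B: PROOF OF LEMMA 2

We start with an inequality that eliminates $b$. For $\rho\in(0,1)$ and $\eta=1-\rho$, define

$$D(u)=\eta\ln\frac\eta u+\rho\ln\frac\rho{1-u},\qquad0<u<1.$$

This function is nonnegative and strictly convex, tends to $+\infty$ at both endpoints, and has derivative $D'(u)=(u-\eta)/(u(1-u))$. The weighted arithmetic-geometric mean inequality gives

$$b+1-u=\eta\,\frac{ub}\eta+\rho\,\frac{(1-u)(b+1)}\rho\ge\left(\frac{ub}\eta\right)^{\eta}\left(\frac{(1-u)(b+1)}\rho\right)^{\rho}.$$

Dividing by $b$ and taking logarithms yields

$$\ln\left(1+\frac{1-u}b\right)\ge\rho\ln\left(1+\frac1b\right)-D(u). \tag{20}$$

For $u>\eta$, equality holds at $b_u=\eta(1-u)/(u-\eta)$, and $1/(b_u+1-u)=D'(u)$.

*Part i).* Take $\rho=\rho^\star$. The numerical bounds of Appendix C, which use only (20), show that $\rho^\star\in(0,1)$. By (20), it suffices to prove that

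$$\Theta(F):=a\max_{0<u<1}\,[F(u)-D(u)]+(1-a)F(1)-\rho F(1-a)\ge0.$$

The maximizer $u$ is the unique solution of $F'(u)=D'(u)$. In particular, $u>\eta$. We treat three cases of increasing generality.

First, let $F=F_y$, where $F_y(t)=\ln(1+t/y)$ and $y>0$. At the maximizer $u$ we have $1/(y+u)=1/(b_u+1-u)$. So $u$ also attains the maximum in (6) for $b=b_u$. Equality in (20) gives

$$F_y(u)-D(u)=\varphi(b_u,y)-\rho\ln(1+1/b_u).$$

Hence $\Theta(F_y)$ is the numerator of (7) minus $\rho^\star$ times its denominator, evaluated at $(a,b_u,y)$. This is nonnegative by the definition of $\rho^\star$.

Second, let $\ell(t)=\sigma(y+t)$ with $0<\sigma\le1$ and $y>0$. Then $F=F_y/\sigma$. Since $D\ge0$, we have $F-D\ge(F_y-D)/\sigma$. Thus $\Theta(F)\ge\Theta(F_y)/\sigma\ge0$.

Finally, let $\ell$ be general, with maximizer $u$. Then

$$\Theta(F)=\int_0^1\frac{\kappa(t)}{\ell(t)}\,dt-aD(u),\qquad\kappa=a\mathbf 1_{[0,u]}+(1-a)-\rho\mathbf 1_{[0,1-a]}.$$

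If $u<1-a$ and $a>\eta$, then $\kappa$ is negative on $(u,1-a)$ and positive outside $[u,1-a]$. In this case, let $\tilde\ell$ be the affine function that agrees with $\ell$ at $u$ and $1-a$. By concavity, $\tilde\ell\le\ell$ between these points and $\tilde\ell\ge\ell$ elsewhere.

In all other cases, $\kappa\ge0$ on $[0,1]$. Let $\tilde\ell\ge\ell$ then be a supporting line of $\ell$ at $u$.

Either way, $\kappa/\ell\ge\kappa/\tilde\ell$ on $[0,1]$, the slope of $\tilde\ell$ lies in $(0,1]$, and $\tilde\ell(0)\ge\ell(0)>0$. Put $\tilde F(t)=\int_0^tds/\tilde\ell(s)$. Since $\tilde\ell(u)=\ell(u)$, the same $u$ maximizes $\tilde F-D$. Consequently, $\Theta(F)\ge\Theta(\tilde F)\ge0$ by the second case.

*Part ii).* Put $y=\ell(1-a)-(1-a)$, so that $y\ge a$. The slopes of $\ell$ are at most one. Hence $\ell(t)\ge y+t$ for $t\le1-a$, and $\ell(t)\le y+t$ for $t\ge1-a$. Choose $u=(1-y)^+/2\le1-a$. Then

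$$\begin{aligned}M-\Psi(u)&=a\ln\frac{b+1}{b+1-u}+a\,[F(1-a)-F(u)]-(1-a)\,[F(1)-F(1-a)]\\&\le\ln(y+1-a)-a\ln\bigl((1-u)(y+u)\bigr)-(1-a)\ln(1+y)=:E(y).\end{aligned}$$

For $a\le y\le1$, we have $1-u=y+u=(1+y)/2$, and

$$E'(y)=\frac1{y+1-a}-\frac{1+a}{1+y}=\frac{a(a-y)}{(y+1-a)(1+y)}\le0.$$

For $y\ge1$, we have $u=0$, and convexity of $t\mapsto1/t$ gives

$$E'(y)=\frac1{y+1-a}-\frac ay-\frac{1-a}{1+y}\le0.$$

Since $E$ is continuous,

$$E(y)\le E(a)=a\ln4-(1+a)\ln(1+a). \tag{21}$$

The right side is largest at $a=4/e-1$, where it equals $\gamma^\star$. ∎

## APPENDIX C: PROOF OF PROPOSITION 2

*Upper bound on $\rho^\star$.* At $(a,b,y)=(2/5,1/4,9/10)$, the ratio in (7) is

$$\frac{0.4\ln(4.3\cdot43/36)+0.6\ln(19/9)}{0.4\ln5+\ln(5/3)}=\frac{1.1028\ldots}{1.1546\ldots}<0.956.$$

*Lower bound on $\rho^\star$.* Take $\rho=0.951$ and $\eta=0.049$. Put $z=1/(1+y)\in(0,1)$, so that $1+t/y=(1-(1-t)z)/(1-z)$. For $u\in(0,1)$, define

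$$m_u(z)=D(u)-\ln\bigl(1-(1-u)z\bigr).$$

By (20), the numerator of (7) minus $\rho$ times its denominator is at least

$$-a\,m_u(z)-\rho\ln(1-az)-\eta\ln(1-z).$$

For every $\tau>0$, we have $\ln(1-az)\le\tau(1-az)-1-\ln\tau$. It therefore suffices to find, for each $z$, values $\tau$ and $u$ such that

$$\chi(z):=-\eta\ln(1-z)-\rho\,(\tau-1-\ln\tau)\ge0, \tag{22}$$

$$m_u(z)\le\rho z\tau. \tag{23}$$

We take $\tau=1+0.57z$ for $z\le0.55$ and $\tau=1.2+0.2z$ for $z>0.55$.

Consider (22). On $[0,0.55]$, the derivative $\chi'$ has the sign of

$$\eta(1+0.57z)-\rho\,(0.57)^2z(1-z).$$

This convex quadratic is positive at $0$ and negative at $0.55$, so $\chi$ first increases and then decreases. Since $\chi(0)=0$ and $\chi(0.55)>0.03912-0.03881>0$, (22) holds on this interval. The second formula for $\tau$ starts from $1.31<1.3135$, so $\chi$ is still positive just after $0.55$. From there on, $\chi'\ge0.049/0.45-0.2\,(1-1/1.4)>0$.

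For (23), use the values of $u$ in Table I.

**Table I.** Endpoint values for (23), rounded to four decimals. The last two rows use $\tau=1.2+0.2z$.

| Interval for $z$ | $u$ | $m_u$, left | $\rho z\tau$, left | $m_u$, right | $\rho z\tau$, right |
|---|---|---|---|---|---|
| $[0,\,0.2]$ | 0.049 | 0 | 0 | 0.2110 | 0.2119 |
| $[0.2,\,0.4]$ | 0.08 | 0.2108 | 0.2119 | 0.4664 | 0.4671 |
| $[0.4,\,0.55]$ | 0.14 | 0.4658 | 0.4671 | 0.6848 | 0.6870 |
| $[0.55,\,0.7]$ | 0.25 | 0.6778 | 0.6852 | 0.8904 | 0.8920 |
| $[0.7,\,1]$ | 0.40 | 0.8799 | 0.8920 | 1.2514 | 1.3314 |

In the first row, $m_u(z)=-\ln(1-\rho z)$. The ratio $(m_u(z)-\rho z)/z^2$ is increasing, so it suffices to check the right endpoint.

In the other rows, $m_u''(z)=(1/(1-u)-z)^{-2}$. This exceeds $1.2$ in the second and third rows, where $(\rho z\tau)''<1.09$. It exceeds $1$ in the last two rows, where $(\rho z\tau)''<0.39$. Thus $m_u-\rho z\tau$ is convex on each of these intervals, and the endpoint values prove (23). Hence $\rho^\star\ge0.951$.

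*The identities (10).* Proposition 1 gives $V\ge\rho^\star\hat V$ and $V\ge\hat V-\gamma^\star K$.

For the converse, fix $b,y>0$ and a rational $a\in[0,1]$, and choose $K$ so that $aK$ is an integer. All budgets equal one. Each user has a private subcarrier with noise level $y$, on which the other users have zero gain. There are also $aK$ common subcarriers with noise level $b$ for all users.

Give each user $x=q=1/K$ on every common subcarrier, and $x=1$, $q=1-a$ on its private one. This point satisfies (4), so

$$\hat V/K\ge a\ln(1+1/b)+\ln\bigl(1+(1-a)/y\bigr). \tag{24}$$

Let $\psi(j)$ be the water-filling rate of a user with its private subcarrier and $j$ common ones. By (16), $\psi$ is concave and nondecreasing. Hence $\psi(j)\le\psi(0)+j(\psi(1)-\psi(0))$ for all integers $j\ge0$. Summing over the users gives

$$V/K\le a\,\varphi(b,y)+(1-a)\ln(1+1/y). \tag{25}$$

The first identity follows from (24), (25) and continuity in $a$.

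For the second, take $y=a\in(0,1)$ and $b<1$. Then $\varphi(b,a)=2\ln\frac{1+a+b}2-\ln(ab)$. As $b\to0$, the difference between the right sides of (24) and (25) tends to $a\ln4-(1+a)\ln(1+a)$. Letting $a\to4/e-1$ gives $\gamma^\star$. ∎

## APPENDIX D: PROOF OF PROPOSITION 3

We use the following result of [19]. There are constants $B$ and $\varepsilon_0>0$ for which the following problem is NP-hard. The input is a set of triples in $X\times Y\times Z$, where $|X|=|Y|=|Z|=\nu$ and each element lies in at most $B$ triples. The task is to distinguish instances with $\nu$ disjoint triples from instances with at most $(1-\varepsilon_0)\nu$ disjoint triples. We may assume that every element lies in some triple.

Create one user with unit budget for each triple, so that $K\le B\nu$. If $x\in X$ lies in $t_x$ triples, create $t_x-1$ *strong* subcarriers with gain $1$ for the users of these triples. There are $K-\nu$ strong subcarriers in total. For each element of $Y\cup Z$, create one *weak* subcarrier with gain $1/2$ for the users whose triples contain it. All other gains are zero.

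Put $\alpha=\ln(25/16)$ and $\mu=\ln(32/25)$, so that $\alpha+\mu=\ln2$. Consider a user holding $j$ strong subcarriers and $i\le2$ weak ones, counting only those of positive gain.

- If $j\ge1$, the water level is $1+1/j\le2$, so the weak subcarriers receive no power. The rate $j\ln(1+1/j)$ is concave in $j$ and increases by $\ln(9/8)<\mu$ from $j=1$ to $j=2$. It is therefore at most $\alpha+j\mu$, with equality at $j=1$.
- If $j=0$ and $i=2$, the rate is $2\ln(5/4)=\alpha$.
- If $j=0$ and $i\le1$, the rate is at most $\ln(3/2)=\alpha-\ln(25/24)$. Call such a user *deficient*.

An allocation with $d$ deficient users thus has sum rate at most

$$V_0-d\ln(25/24),\qquad V_0=K\alpha+(K-\nu)\mu\le K\ln2.$$

If there are $\nu$ disjoint triples, give each of their users both of its weak subcarriers, and give every other user one strong subcarrier. This attains $V_0$.

Conversely, in any allocation, each $x\in X$ has a user with $j=0$. Select one such user for each $x$. The selected users that are not deficient correspond to disjoint triples. In a negative instance, therefore, $d\ge\varepsilon_0\nu\ge\varepsilon_0K/B$. With $\delta=\varepsilon_0\ln(25/24)/B$, we obtain

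$$V\le V_0-\delta K<(1-\delta)V_0.$$

In a positive instance, either guarantee in the proposition would force an assignment with $d<\varepsilon_0K/B$. Counting the deficient users would then distinguish the two cases. ∎

## APPENDIX E: PROOF OF PROPOSITION 4

Take an optimal allocation and round each power down to the grid $\{\pi_{k,0},\dots,\pi_{k,J},0\}$. The denominator of (3) does not increase. By concavity, a subcarrier whose power was at least $\pi_{k,J}$ keeps a fraction $1-\varepsilon$ of its rate. By (11), the remaining subcarriers contributed at most $\varepsilon p_cU_0$ to the numerator. Allowing for the rounding of the logarithms, the value of (12) is at least $(1-3\varepsilon)U_{\rm opt}$.

From a solution of (12), form $\mathbf x$ as in Algorithm 1 and put $q_{k,n}=\sum_j\pi_{k,j}\xi_{k,n,j}$, with $q_{k,n}=0$ wherever $g_{k,n}=0$. This point satisfies (4), because $\pi_{k,j}\le P_k$. By Jensen's inequality,

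$$\hat U:=\frac{\sum_k\omega_k\hat r_k}{p_c+\sum_kc_k\hat T_k}\ge(1-3\varepsilon)U_{\rm opt}.$$

Proposition 1 now gives

$$\mathbb E\Bigl[\sum_k\omega_kr_k-\rho^\star\hat U\Bigl(p_c+\sum_kc_kT_k\Bigr)\Bigr]\ge0.$$

Hence one of the assignments admits powers with utility at least $\rho^\star\hat U$. For the weighted sum rate, the additive bound in (9) likewise gives an assignment with utility at least $\hat U-\gamma^\star\sum_k\omega_k$. Bisection loses at most $\varepsilon U_0\le\varepsilon U_{\rm opt}$, which proves (14) and (15).

It remains to bound the running time. The logarithm of $U_0$ is polynomially bounded in absolute value, so $J$ and the size of (12) are polynomial in the input size and in $1/\varepsilon$. There are at most $2KN+1$ assignments. Each bisection starts from the interval $[0,\,N\max_{k,n}\omega_kg_{k,n}P_k/p_c]$ and takes polynomially many steps. The powers (13) are rational, and their rates need only be evaluated to polynomially many bits. ∎
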